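\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{{\cal O}}
\newcommand{\HH}{{\cal H}}
\newcommand{\KK}{{\cal K}}
\newcommand{\Sl}{{\cal S}}
\newcommand{\II}{{\cal I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\QED}{\quad\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\begin{flushleft}
{\Large\bf The Bethe--Sommerfeld property for stacks of
window--coupled Dirichlet strips and lattices of slits}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
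\vspace{6mm}

\noindent
We study the Dirichlet Laplacian in the plane cut along all lattice
translates of a segment. An infinite stack of strips coupled by
periodic windows is a special case. For every lattice and every
segment leaving the plane connected, we prove that the spectrum has
finitely many gaps, and that this remains true when any bounded
periodic potential is added. The bands overlap at energy $\lambda$ by
at least $\lambda^{1/4-\varepsilon}$. If the windows are aligned, we
allow any finite number of slits per cell and obtain an overlap of
order $\lambda^{1/4}$. No parameter is assumed to be small.
\vspace{6mm}

\section{Introduction}

A window in the wall between two Dirichlet strips produces a bound
state, and the number of such states grows with the window width
\cite{ESTV}. Exner and Vugalter \cite{EV} estimated the binding energy
for finitely many narrow windows; the leading term for one planar
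window was found later \cite{Po,Ga}. Besides weak coupling, they named
the validity of the semiclassical approximation among the questions
raised by these systems.

When the windows are repeated periodically, the bound states spread
into bands, and the basic high--energy question is whether the gaps
eventually stop. The Bethe--Sommerfeld conjecture says that they do for
operators periodic in two or more directions. For $-\Delta+V$ it was
proved in the plane by Skriganov \cite{Sk} and by Dahlberg and
Trubowitz \cite{DT}, and for smooth $V$ in all dimensions by Parnovski
\cite{Pa}. Parnovski and Sobolev \cite{PS} extended it to a wide class
of lower--order perturbations; see \cite[Sec.~6.1.3]{Ku} for a survey.
For stronger perturbations it can fail: Ammari, Gao and Qiu \cite{AGQ}
have recently constructed divergence--form operators with measurable
coefficients and infinitely many gaps.

For hard walls, the work we know of concerns a bounded range of
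energies. Gaps have been opened by periodic holes \cite{NRT}, cracks
\cite{Pan} and windows \cite{BP}. In the opposite direction, the
closest results are due to Borisov. He showed that a strip whose
boundary condition alternates with a short period has no gaps below a
certain large energy \cite{Bo1}, and that a strip with a bounded
perturbation of short period has finitely many gaps \cite{Bo2}. We are
not aware of an earlier proof of the conjecture for a connected, doubly
periodic planar domain with extended Dirichlet obstacles.

The difficulty is one of size. The argument of \cite{DT} rests on the
fact that the number $N_0(\lambda,k)$ of free Floquet eigenvalues below
$\lambda$ varies with the quasimomentum,
\begin{equation}\label{free}
\max_k N_0(\lambda,k)-\min_k N_0(\lambda,k)\,\ge\, c\lambda^{1/4}.
\end{equation}
A bounded potential changes this number by $\OO(1)$ on average. A wall
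changes it by an amount of order $\lambda^{1/2}$, which is much larger
than the variation (\ref{free}).

In this paper we prove the conjecture for every lattice of slits. In
Section~2 we show that waves travelling along the slits may be treated
as if the tips never turned them back, at a mean cost of
$\OO(\log^2\lambda)$ eigenvalues. This settles the case of aligned
windows. Section~3 treats a slit of any length and direction on any
lattice. There the Fourier coefficients of the counting function are
sums over infinitely many families of periodic rays, and we have to
show that there is no large energy at which all these sums cancel.

Several ingredients are borrowed. The use of Fourier coefficients of
the counting function comes from \cite{DT}. Transfer operators and
their periodic--orbit expansions for billiards with a barrier were
developed in the physics literature by Bogomolny \cite{Bg}, and
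counting by eigenphases is familiar from quantum graphs \cite{KS}.
Lemma~\ref{comm} combines rational approximation in the manner of
Newman \cite{Ne} with a finite--rank identity, as is done for
structured matrices in \cite{BT}.

\section{Aligned windows}

Let $\Lambda\subset\R^2$ be a lattice, and let $\Gamma$ be the union of
the $\Lambda$--translates of finitely many closed horizontal segments.
We denote by $H(\Gamma)$ the Dirichlet Laplacian in
$\R^2\setminus\Gamma$; its form domain consists of the functions in
$H^1(\R^2)$ with zero trace on $\Gamma$. Let
$E_1(k)\le E_2(k)\le\dots$ be its Floquet eigenvalues, which are
continuous in $k$, and put $N(\lambda,k):=\#\{j:E_j(k)<\lambda\}$. The
band overlap is
\[
\zeta(\lambda):=\sup\{\tau\ge0:\ [\lambda-\tau,\lambda+\tau]\subset
E_j(\R^2)\ \mbox{for some } j\},
\]
with $\zeta=0$ outside the spectrum. A bounded real
$\Lambda$--periodic potential $V$ moves each $E_j(k)$ by at most
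$\|V\|_\infty$. Hence $\lambda$ belongs to the spectrum of
$H(\Gamma)+V$ whenever $\zeta(\lambda)>\|V\|_\infty$. Throughout the
paper $\lambda$ is large and $K:=\sqrt\lambda$. The letters $c,C$
denote positive constants which may depend on the geometry.

\begin{theorem}\label{aligned}
Suppose that some vertical line does not meet $\Gamma$. Then
$\zeta(\lambda)\ge c\lambda^{1/4}$ for all large $\lambda$. In
particular, $H(\Gamma)+V$ has finitely many spectral gaps for every
bounded real $\Lambda$--periodic $V$.
\end{theorem}

\noindent
This includes an infinite stack of equal strips whose walls all carry
the same periodic set of windows, finitely many per period.
\vspace{2mm}

\noindent
{\em Proof: (a) Cutting the cell.} The abscissae of the lattice points
are not dense, so $\Lambda$ has a basis $(0,d)$, $(x_0,y_0)$ with
$d,x_0>0$. Fix $\theta:=k\cdot(0,d)$. The vertical lines through the
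tips divide $0<x<x_0$ into finitely many sections of widths $a_e>0$.
The transverse operator $A_e$ of a section is $-d^2/dy^2$ on
$\theta$--quasiperiodic functions, with Dirichlet conditions at the
slits which cross the section.

Let $\HH$ be the orthogonal sum of the transverse $L^2$ spaces, and put
$A:=\bigoplus A_e$ and $L:=\bigoplus a_e$. Rescaling each section to
unit width, we obtain the form and the norm
\begin{equation}\label{form}
Q[u]=\int_0^1\left(\|L^{-1/2}u'\|^2+\|L^{1/2}A^{1/2}u\|^2\right)dx,
\qquad \|u\|_L^2=\int_0^1\|L^{1/2}u\|^2dx,
\end{equation}
on $\HH$--valued functions satisfying
\begin{equation}\label{glue}
u(0)=e^{it}Gu(1).
\end{equation}
The unitary operator $G$ passes from each section to the next one, with
a translation by $y_0$ after the last. Multiplying $u$ by a constant
phase in each section, we see that (\ref{form}), (\ref{glue}) describe
a Floquet fibre of $H(\Gamma)$ for every $t$. We write $N(\lambda,t)$
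for its counting function, suppressing $\theta$.

The next two lemmas will be used again in Section~3. They depend only
on the following properties, and their constants are uniform in $t$
and $\theta$.
\begin{description}
\item{\em (i)} The square roots of the eigenvalues of $A$ form a fixed
number of arithmetic progressions with fixed differences.
\item{\em (ii)} $AG=GA$ on a subspace of $D(A)$ of bounded codimension.
\end{description}
For (ii), take the functions which vanish together with their
derivatives at all points where a Dirichlet condition is imposed before
or after the gluing. By (ii), the resolvents of $A$ and $G^*AG$ differ
by an operator of bounded rank. By (i), $A$ has $\OO(K)$ eigenvalues
below $\lambda$ and $\OO(1)$ in each unit interval. Comparison with
$\int_0^K(K^2-\xi^2)^{-1/2}d\xi=\pi/2$ also shows that
\begin{equation}\label{Z}
Z(\lambda):=\frac1\pi\tr L(\lambda-A)_+^{1/2}
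\quad\mbox{satisfies}\quad Z(\lambda+1)-Z(\lambda)=\OO(1).
\end{equation}

Let $\Pi$ be the spectral projection of $A$ for $[0,\lambda-1]$, and
put $P:=(\lambda-A)^{1/2}\Pi$. Then $1\le P\le K$ on $\Pi\HH$, and
negative powers of $P$ are taken on this subspace. We write
$X\approx Y$ if, for every fixed $m$, the difference $X-Y$ is the sum
of an operator of rank at most $C_m\log^2\lambda$ and one of norm at
most $\lambda^{-m}$. Multiplication by operators whose norms grow
polynomially in $\lambda$ preserves this relation.

\begin{lemma}\label{comm}
$G\Pi\approx\Pi G$ and $GP^{1/2}\approx P^{1/2}G$.
\end{lemma}
{\em Proof:} Let $f(\mu)=(\lambda-\mu)^\sigma$ for $\mu\le\lambda-1$
and $f(\mu)=0$ otherwise, where $\sigma=0$ or $1/4$. For $\mu$ in
$S:=[0,\lambda-2]\cup[\lambda,\infty)$ we have
\[
f(\mu)=\frac1{2\pi i}\oint\frac{(\lambda-z)^\sigma}{z-\mu}\,dz,
\]
the contour being the circle with diameter $[-\lambda,\lambda-1]$. On
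this circle ${\rm dist}(z,S)\ge c(1+|z-\lambda+1|)$. It can therefore
be divided into $\OO(\log\lambda)$ arcs, each of which contains a
nonreal point $z_j$ and has length at most
$\frac12{\rm dist}(z_j,S)$. On the $j$th arc we replace
$(z-\mu)^{-1}$ by
\[
\sum_{0\le n<n_0}(z_j-z)^n(z_j-\mu)^{-n-1}.
\]
The relative error is at most $2^{-n_0}$. With $n_0$ a large multiple
of $\log\lambda$ we obtain a rational function $g$ of degree
$\OO(\log^2\lambda)$ such that $|f-g|\le\frac12\lambda^{-m}$ on $S$.

The $n$th powers of the resolvents of $A$ and $G^*AG$ at a given point
coincide, for all $n\le n_0$, on a common subspace of codimension
$\OO(n_0)$. Hence $g(A)-g(G^*AG)$ has rank $\OO(\log^2\lambda)$. Only
$\OO(1)$ eigenvalues of $A$ lie outside $S$, so
$f(A)\approx G^*f(A)G$. \QED

\begin{lemma}\label{count}
Put $T_\pm:=Ge^{\pm iLP}\Pi$. Uniformly in $m\ge1$,
\begin{align}
\frac1{2\pi}\int_0^{2\pi}N(\lambda,t)\,dt
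&=Z(\lambda)+\OO(\log^2\lambda),\label{mean}\\
\frac1{2\pi}\int_0^{2\pi}N(\lambda,t)e^{-imt}dt
&=\frac{\tr T_+^m-\tr T_-^m}{2\pi im}+\OO(\log^2\lambda).\label{coef}
\end{align}
\end{lemma}
{\em Proof:} We compare the fibre with a model which has no
backscattering. Write $G_0:=\Pi G\Pi=U|G_0|$ with $U$ unitary on the
finite--dimensional space $\Pi\HH$. By Lemma~\ref{comm},
\[
\Pi-|G_0|=(\Pi+|G_0|)^{-1}\,\Pi G^*(1-\Pi)G\Pi\approx0 .
\]
Thus $U\approx G_0$. Both operators are contractions of rank $\OO(K)$,
so in the trace norm
\begin{equation}\label{UG}
\|U-G_0\|_1=\OO(\log^2\lambda).
\end{equation}
The same lemma gives
$\tilde G:=P^{-1/2}UP^{1/2}\approx\Pi G\approx G\Pi$. The model is the
form $Q$ on $\Pi\HH$--valued functions with
$w(0)=e^{it}\tilde Gw(1)$. Let $\nu(\lambda,t)$ be the number of its
eigenvalues below $\lambda$. We claim that
\begin{equation}\label{sandwich}
N(\lambda-2,t)-r_\lambda\le\nu(\lambda,t)\le N(\lambda+1,t)+r_\lambda,
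\qquad r_\lambda:=C\log^2\lambda .
\end{equation}

For the first inequality, let $u$ belong to the spectral subspace of
the fibre below $\lambda-2$. Then $\|u(1)\|\le CK\|u\|_L$. The vector
\[
f:=\Pi u(0)-e^{it}\tilde G\,\Pi u(1)=e^{it}(\Pi G-\tilde G)u(1)
\]
therefore satisfies $\|f\|\le\lambda^{-10}\|u\|_L$ for $u$ in a
subspace of codimension at most $r_\lambda$. The function
$w:=\Pi u-(1-x)f$ obeys the model condition. Since $A\ge\lambda-1$ on
the range of $1-\Pi$,
\[
Q[\Pi u]-\lambda\|\Pi u\|_L^2\le-2\|u\|_L^2+\|(1-\Pi)u\|_L^2
\le-\|u\|_L^2 .
\]
The term $(1-x)f$ changes the left side by
$\OO(\lambda^{-8})\|u\|_L^2$. Hence $Q[w]<\lambda\|w\|_L^2$ for
$u\ne0$. In particular, $u\mapsto w$ is injective, and the minimax
principle applies.

For the second inequality, let $w$ belong to the spectral subspace of
the model below $\lambda$. Put $\chi:=(1+\lambda^{-4}A)^{-1}$ and
\[
f:=w(0)-e^{it}Gw(1)=e^{it}(\tilde G-G\Pi)w(1).
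\]
On a subspace of codimension at most $r_\lambda$ we have both
$\|f\|\le\lambda^{-10}\|w\|_L$ and $(\chi G-G\chi)w(1)=0$. Then
$u:=\chi(w-(1-x)f)$ has finite energy and obeys (\ref{glue}). Moreover,
\[
Q[\chi w]\le Q[w],\qquad \|\chi w\|_L\ge(1-\lambda^{-3})\|w\|_L,
\qquad \|A^{1/2}\chi\|\le\lambda^2 .
\]
It follows that $Q[u]^{1/2}\le(K+C\lambda^{-8})\|w\|_L$ and
$\|u\|_L\ge(1-C\lambda^{-3})\|w\|_L$. Thus
$Q[u]<(\lambda+1)\|u\|_L^2$ for $w\ne0$, which proves
(\ref{sandwich}).

The model can be solved. The substitution $\varphi=P^{1/2}w$ gives
$\varphi(0)=e^{it}U\varphi(1)$ and
\[
Q[w]-\lambda\|w\|_L^2=\|\Omega\varphi\|_*^2-\|\varphi\|_*^2,\qquad
\Omega:=-i(LP)^{-1}\frac d{dx},\quad
\|\varphi\|_*^2:=\int_0^1(LP\varphi,\varphi)\,dx .
\]
The operator $\Omega$ is self--adjoint for this norm, so
$\nu(\lambda,t)$ is the number of its eigenvalues in $(-1,1)$. The
multiplicity of $\omega$ as an eigenvalue is
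$\dim\ker(1-e^{it}Ue^{i\omega LP})$. The analytic eigenphases of
$e^{it}Ue^{i\omega LP}$ increase strictly with $\omega$, and their sum
has derivative $\tr LP$. We count their passages through $2\pi\Z$ by
means of
\[
\Bigl\lfloor\frac\phi{2\pi}\Bigr\rfloor
=\frac\phi{2\pi}-\frac12+\sum_{m\ge1}\frac{\sin m\phi}{\pi m}
\qquad(\phi\notin2\pi\Z),
\]
and obtain the Fourier series
\begin{equation}\label{series}
\nu(\lambda,t)=\frac{\tr LP}\pi+\sum_{m\ge1}\frac1{\pi m}\im
\left\{e^{imt}\left(\tr(Ue^{iLP})^m-\tr(Ue^{-iLP})^m\right)\right\}.
\end{equation}
Its constant term is $Z(\lambda)+\OO(1)$, so (\ref{mean}) follows from
(\ref{sandwich}) and (\ref{Z}). The two nonnegative functions
\[
\nu(\lambda,t)+r_\lambda-N(\lambda-2,t)\qquad\mbox{and}\qquad
N(\lambda,t)-N(\lambda-2,t)
\]
then have mean $\OO(r_\lambda)$. Therefore
$\int|N(\lambda,t)-\nu(\lambda,t)|\,dt=\OO(r_\lambda)$. By (\ref{UG}),
replacing $U$ by $G_0$ changes the traces in (\ref{series}) by
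$\OO(mr_\lambda)$. This gives (\ref{coef}). \QED
\vspace{3mm}

\noindent
{\em (b) Proof of Theorem~\ref{aligned}, continued.} Let a bar denote
the mean over $t$ and $\theta$. We first note that for fixed
$0<\gamma\le1/4$,
\begin{equation}\label{crit}
\overline{|N(\lambda)-\overline N(\lambda)|}\ge c\lambda^\gamma
\ \mbox{ for all large }\lambda\quad\Longrightarrow\quad
\zeta(\lambda)\ge c'\lambda^\gamma\ \mbox{ for all large }\lambda .
\end{equation}
Indeed, under the hypothesis the maximum and the minimum of
$N(\lambda,\cdot)$ both differ from the mean by at least
$\frac12c\lambda^\gamma$. By (\ref{Z}) and (\ref{mean}),
$\overline N(\lambda+\tau)-\overline N(\lambda-\tau)\le
C(\tau+\log^2\lambda)$. For $\tau=c'\lambda^\gamma$ with small $c'$
there are thus $k,k'$ with
$j:=N(\lambda-\tau,k)>N(\lambda+\tau,k')$. The $j$th band then contains
$[\lambda-\tau,\lambda+\tau]$. To check the hypothesis it suffices to
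find, for each $\lambda$, one large nonconstant Fourier coefficient of
$N$.

If a section is crossed by a slit, the spectrum of $A_e$ does not
depend on $\theta$. The other sections have total width $b>0$ and
contribute
\[
\frac b\pi\sum_{j\in\Z}\left(\lambda-(2\pi j+\theta)^2d^{-2}
\right)_+^{1/2}
\]
to $Z(\lambda)$. For $n=1,2$ we thus get from (\ref{mean})
\[
\overline{Ne^{-in\theta}}
=\frac{bd}{2\pi^2}\int_{-K}^K\sqrt{K^2-\xi^2}\,e^{-ind\xi}d\xi
+\OO(\log^2\lambda)
=\frac{bK}{2\pi n}J_1(ndK)+\OO(\log^2\lambda).
\]
Here $J_1(x)=(2/\pi x)^{1/2}\sin(x-\pi/4)+\OO(x^{-3/2})$. The functions
$\sin(x-\pi/4)$ and $\sin(2x-\pi/4)$ have no common zero, so one of the
two coefficients has modulus at least $cK^{1/2}$. Now apply
(\ref{crit}). \QED

\section{Arbitrary lattices of slits}

We now take one slit per cell and drop the alignment. After a rotation,
$\Gamma=\Lambda+\Gamma_0$ with $\Gamma_0:=[0,\ell]\times\{0\}$ and
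$\ell>0$. The lattice is arbitrary and need not contain a horizontal or
a vertical vector. The main result of the paper is the following.

\begin{theorem}\label{main}
Let $\R^2\setminus\Gamma$ be connected. For every $\varepsilon>0$,
\begin{equation}\label{overlap}
\zeta(\lambda)\ge\lambda^{1/4-\varepsilon}
\end{equation}
holds for all sufficiently large $\lambda$. In particular, for every
bounded real $\Lambda$--periodic $V$ the spectrum of $H(\Gamma)+V$
contains a half--line and has finitely many gaps.
\end{theorem}

\noindent
In the excluded case the slits merge into lines. The plane then falls
into straight strips, and the spectrum of $H(\Gamma)$ is a half--line.

\begin{remark}
{\rm The number of gaps is not bounded within this class. Take the
lattice generated by $(x_0,0)$ and $(x_0/2,d)$, with $\ell=x_0-b$.
This is a stack of strips with staggered windows of width $b$. Impose
Dirichlet or Neumann conditions across the strips, midway between the
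windows. This bracketing shows that, as $x_0\to\infty$, the lowest bands
shrink to the bound states of two strips joined by one window. The
number of distinct bound--state energies tends to infinity with $b$
\cite{ESTV}.}
\end{remark}

\noindent
{\em Proof: (a) Three rectangles.} By Theorem~\ref{aligned} we may
assume that every vertical line meets $\Gamma$. The strip
$0<x\le\ell$ then contains lattice points both above and below the
$x$--axis. Indeed, if $\Lambda$ has a vertical vector, its abscissae
have spacing at most $\ell$; if not, the abscissae of its upper half
and of its lower half are both dense. By connectedness, the strip
contains no lattice point on the axis.

Let $v=(a,d)$ and $v'=(a',-h)$, with $d,h>0$, be lattice points of the
strip which are closest to the axis from above and from below. The
triangle $0,v,v'$ contains no other lattice point, so $v,v'$ is a
basis. By minimality $v+v'$ lies outside the strip. Hence
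\[
a_1:=\ell-a'\ge0,\qquad a_2:=a+a'-\ell>0,\qquad a_3:=\ell-a\ge0,
\]
and we have $a=a_1+a_2$ and $a'=a_2+a_3$. As in the three--distance
theorem, we erect on $\Gamma_0$ the rectangles
\[
\Sigma_1=(0,a_1)\times(0,h),\qquad
\Sigma_2=(a_1,a)\times(0,h+d),\qquad
\Sigma_3=(a,\ell)\times(0,d),
\]
of widths $a_1,a_2,a_3$. Their tops lie on $\Gamma_0-v'$,
$\Gamma_0+v-v'$ and $\Gamma_0+v$, respectively. Since $a+a'>\ell$, a
slit $\Gamma_0+jv-j'v'$ which passes above $\Gamma_0$ has $j,j'\ge0$.
It follows that the three slits just listed are the first ones met on
going upwards. The translates of the rectangles are therefore disjoint.
They fill the plane up to a null set, because the total area $ah+a'd$
is that of a cell.

We have $aa'>a_1a_3$, so at least one of the inequalities $ah>a_1d$ and
$a'd>a_3h$ holds. The reflection $y\mapsto-y$ interchanges them, and we
may assume that
\begin{equation}\label{corridor}
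ah>a_1d .
\end{equation}

The fibres again have the form (\ref{form}), (\ref{glue}). The $A_e$
are now the Dirichlet operators on $(0,h)$, $(0,h+d)$ and $(0,d)$, and
\[
(Gu)_1(y)=u_2(y+d),\qquad (Gu)_3(y)=e^{i\theta}u_2(y),\qquad
(Gu)_2(y)=\begin{cases}u_1(y),&y<h,\\ u_3(y-h),&y>h.\end{cases}
\]
If $a_1$ or $a_3$ vanishes, we omit that section and compose the two
gluings adjacent to it. The quasimomentum is given by $k\cdot v=-m_1t$
and $k\cdot v'=-m_3t-\theta$, where $m_e=2$ if $a_e>0$ and $m_e=1$
otherwise. Properties (i) and (ii) hold, so Lemma~\ref{count} and
(\ref{crit}) are available.

Let $R:L^2(0,h+d)\to L^2(0,h)$ act by $(Ru)(y)=u(y+d)$, and let $J$ be
the extension by zero in the opposite direction. Put
\[
B:=JF_1RF_2,\qquad
F_e:=e^{ia_e\sqrt{\lambda-A_e}}\,{\bf 1}(A_e\le\lambda-1),
\]
with $F_1:=1$ if $a_1=0$. Averaging over $\theta$ removes from
$\tr T_+^{m_1n}$ every term which passes through the third section, and
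leaves $m_1\tr B^n$. For $T_-$ we get the complex conjugate. Thus
(\ref{coef}) becomes
\begin{equation}\label{NB}
\overline{Ne^{-im_1nt}}=\frac{\im\tr B^n}{\pi n}+\OO(\log^2\lambda),
\qquad n\ge1 .
\end{equation}

\noindent
{\em (b) The trace formula.} The operator $B$ describes rays which
pass alternately through translates of $\Sigma_2$ and $\Sigma_1$. We
unfold their reflections by doubling the cross--sections to the circles
\[
\T_1:=\R/2h\Z,\qquad \T_2:=\R/2(h+d)\Z .
\]
A ray of slope $s$ is rotated by $a_2s$ on $\T_2$, and it is lost if it
lands in $[-d,d]$. Otherwise it passes to $\T_1$ by $y\mapsto y-d$, is
rotated by $a_1s$, and returns to $(-h,h)\subset\T_2$. We call
$\pm d\in\T_2$ and $h\in\T_1$ the cut points. The resulting partially
defined map of $(-h,h)$ is
\begin{equation}\label{Phi}
\Phi_s(y)=y+as-(2j+1)d\pmod{2h}\quad\mbox{if}\quad
d<y+a_2s-2j(h+d)<2h+d
\end{equation}
for some $j\in\Z$. It is injective and preserves measure. Let
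$\mu_n(s)$ be the measure of the set of fixed points of $\Phi_s^n$, and
write $\av s:=(1+s^2)^{1/2}$.

\begin{lemma}\label{trace}
For $1\le n\le K^{0.01}$,
\[
\tr B^n=\Bigl(\frac K{8\pi na}\Bigr)^{1/2}\sum_{s\in\R}
\mu_n(s)\av s^{-3/2}e^{i(naK\av s-\pi/4)}+\OO(n^4K^{0.45}).
\]
\end{lemma}
{\em Proof:} By (\ref{Phi}), $\mu_n$ vanishes outside the set $\Sl$ of
slopes for which
\[
nas=(n+2j)d+2lh,\qquad |2j(h+d)-na_2s|\le Cn,
\]
with some $j,l\in\Z$; here $C$ is fixed and large. This set has
$\OO(n)$ points in any interval of length $1/n$. In particular, the sum
converges absolutely.

We identify functions on the intervals with odd functions on the
circles. Put $D:=-i\,d/dy$ and $P(\xi):=(K^2-\xi^2)^{1/2}$. Each $F_e$
extends to the Fourier multiplier $e^{ia_eP(D)}$ restricted to
$D^2\le\lambda-1$, or to the identity. We extend $R$ by the formula
$u(y+d)$, $0<y<2h$, and $J$ as the extension by zero from $(-h,h)$.
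These operators commute with the reflection $\II:y\mapsto-y$. If
$\tilde B$ is their product, then
\begin{equation}\label{odd}
\tr B^n=\tfrac12\tr\tilde B^n-\tfrac12\tr\II\tilde B^n .
\end{equation}

Let $W$ be $R$ or $J$, and let
$\phi(\xi)=\phi_0((\xi-\xi_0)/\Delta)$ with $\phi_0$ in a bounded
subset of $C_0^\infty(\R)$. Then
\begin{equation}\label{tn}
\|\phi(D)W-W\phi(D)\|_1\le C
\end{equation}
uniformly in $\xi_0$ and $\Delta>0$. To see this, note that $W$
intertwines the two operators $D$ on functions vanishing at the cut
points. Its commutator with the unitary operator
$(D-\xi_0-i\Delta)(D-\xi_0+i\Delta)^{-1}$ thus has rank at most $2$ and
trace norm at most $4$. The commutator with the $m$th power has trace
norm at most $4|m|$. Now expand $\phi(D)$ in these powers; the
coefficients decay rapidly.

{\em Localization in momentum.} The slope belonging to $\xi\in(-K,K)$
is $s(\xi):=-P'(\xi)=\xi/P(\xi)$, and $s'=\av s^3/K$. Put
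\[
s_*:=K^{0.275},\qquad \Delta:=K^{0.55}\av s^{-3/2},\qquad
\delta:=\Delta s'=K^{-0.45}\av s^{3/2}.
\]
For $|s|\le2s_*$ we have $\Delta\delta=K^{0.1}$, $n\delta=o(1)$, and
$\Delta^m|s^{(m)}|\le C_m\delta$ for $m\ge1$. Take a standard partition
of unity with unit step in the variable $\int_0^\xi d\xi/\Delta$, and
keep the functions $w$ whose supports meet $|s|\le s_*$. Their number is
$\OO(K^{0.45})$, because $\int\av s^{-3/2}ds<\infty$. Only
$\OO(Ks_*^{-2})=\OO(K^{0.45})$ Fourier modes have $|\xi|<K$ and
$|s|>s_*$. Since $\tilde B^n$ ends with $F_2$, we can insert
$\sum w(D)$ in front of it in (\ref{odd}), with an error
$\OO(K^{0.45})$.

For each $w$ choose cutoffs $\phi,\tilde w$ on the same scale, with
values in $[0,1]$, such that $w\phi=w$ and $\phi\tilde w=\phi$. If $B'$
is a product of $\OO(n)$ factors $R$, $J$ and contractive Fourier
multipliers, then by (\ref{tn})
\[
\|w(D)B'(1-\tilde w(D))\|_1\le\|\phi(D)B'-B'\phi(D)\|_1\le Cn .
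\]
We may therefore replace the factors $F_e$ in $w(D)\tilde B^n$, one at
a time, by $F_e\tilde w(D)$. Call the resulting operator $B_w$. The
total error in the trace norm, summed over $w$, is $\OO(n^2K^{0.45})$.

{\em The kernel of $B_w$.} Let $s_0,\Delta,\delta$ be the values at a
point of ${\rm supp}\,w$. The operator $F_e\tilde w(D)$ is the rotation
by $a_es_0$ followed by the multiplier
$\tilde w(\xi)e^{ia_e(P(\xi)+s_0\xi)}$. Integration by parts shows that
the convolution kernel of this multiplier on $\R$ is
$\OO(\Delta(\Delta|y|)^{-m})$ for every $m$ when $|y|\ge C\delta$. The
same holds for $w$. We truncate all these kernels to $|y|\le C\delta$.
Since $\Delta\delta=K^{0.1}$, this changes them by $\OO(K^{-\infty})$
in $L^1$ and in $L^2$, and it changes the traces by
$\OO(K^{-\infty})$.

The two outermost kernels have $L^2$ norm $\OO(\Delta^{1/2})$. Hence
the truncated $B_w$ has a continuous kernel $\KK$ with
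$|\KK|\le C\Delta$, and its traces are given by diagonal integrals.
Represent points of $\T_2$ in $(-h-d,h+d]$. Following the supports
through the $n$ steps, we find that $\KK(y',y)\ne0$ implies
\begin{equation}\label{supp}
|y'|\le h+C\delta,\qquad
y'-y=na(s_0-s)+\OO(n\delta)\quad\mbox{for some }s\in\Sl .
\end{equation}

Before the truncation, $\tr\II B_w=0$ unless ${\rm supp}\,\tilde w$
meets $-{\rm supp}\,w$, and this happens for $\OO(1)$ functions $w$.
For these, (\ref{supp}) confines $\KK(-y,y)$ to $\OO(n)$ intervals of
length $\OO(n\delta)$. The sum of all $\tr\II B_w$ is therefore
$\OO(n^2K^{0.1})$.

It remains to evaluate $\int\KK(y,y)\,dy$. Call $s\in\Sl$ {\em near} if
$|s-s_0|\le C_1\delta$. We choose $C_1$ so large that this interval
contains all slopes from ${\rm supp}\,w$ and all slopes allowed by
(\ref{supp}) with $y'=y$. If there is no near slope, the integral
vanishes.

Fix a constant $C_2$ much larger than $C_1$. Call $y$ {\em regular} if
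its distance from $\pm h$ exceeds $C_2n\delta$, and if its trajectory
with slope $s_0$ keeps the same distance from the cut points for $n$
steps or until it is lost. The other points form a set of measure
$\OO(n^2\delta)$. Let $y$ be regular. If $|y|>h$ or the trajectory is
lost, then $\KK(y,y)=0$. Otherwise no cut meets the propagated support,
so the convolutions simply compose. Writing
$\Phi_{s_0}^n(y)-y=na(s_0-s)$, we get
\[
\KK(y,y)=I_w(s)+\OO(K^{-\infty}),\qquad
I_w(s):=\frac1{2\pi}\int w(\xi)e^{ina(P(\xi)+s\xi)}d\xi ,
\]
and $\KK(y,y)=0$ if this $s$ is not near.

For a near slope $s$, the trajectories of a regular point with slopes
$s$ and $s_0$ pass every cut point on the same side. The relation
$\Phi_{s_0}^n(y)-y=na(s_0-s)$ is then equivalent to $\Phi_s^n(y)=y$.
Consequently,
\[
\tr B_w=\sum_{s\ {\rm near}}\left(\mu_n(s)I_w(s)+\OO(n^2K^{0.1})
\right)+\OO(K^{-\infty}).
\]
Each slope is near for $\OO(1)$ functions $w$. There are thus
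$\OO(n^2s_*)$ pairs $(w,s)$, and the errors add up to
$\OO(n^4K^{0.375})$.

The phase of $I_w(s)$ is stationary at $\xi_s=Ks/\av s$, where its
value is $naK\av s$ and its second derivative is $-na\av s^3/K$. After
rescaling by $\Delta$, the large parameter is
$n\Delta\delta\ge K^{0.1}$. The stationary phase formula gives, for
near $s$,
\[
I_w(s)=w(\xi_s)\Bigl(\frac K{2\pi na}\Bigr)^{1/2}\av s^{-3/2}
e^{i(naK\av s-\pi/4)}+\OO(K^{0.4}\av s^{-3/2}).
\]
These errors add up to $\OO(n^2K^{0.4})$. Finally, $\sum_ww(\xi_s)=1$
for $|s|\le s_*$, and the slopes $|s|>s_*$ contribute
$\OO(n^2K^{1/2}s_*^{-1/2})$. The lemma now follows from
(\ref{odd}). \QED
\vspace{3mm}

\noindent
{\em (c) The periodic rays.} In view of (\ref{NB}) and
Lemma~\ref{trace}, we need a moderate $n$ for which
\begin{equation}\label{Theta}
\Theta(n):=\sum_s\mu_n(s)\av s^{-3/2}\sin(naK\av s-\pi/4)
\end{equation}
is bounded away from zero. We first show that the periodic rays are
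labelled by lattice points in strips of bounded width.

\begin{lemma}\label{orbits}
Up to null sets, the periodic points of the maps $\Phi_s$ split into
{\em channels}, each with a slope $s$, a least period $q$ and a measure
$\mu>0$. The channels are grouped into {\em families}. A family has
parameters $r\in\Z$ with $0\le r<h/d$, numbers $\alpha,\beta\in\R$, and
an interval $I\subset[0,1)$. With $\sigma_r:=2(h-rd)$, its channels are
given by
\begin{equation}\label{family}
as=\alpha+\sigma_r\frac pq,\qquad
\mu=\sigma_r\left(1-\Bigl(r+\frac{a_2}a\Bigr)|p-\beta q|\right)_+ ,
\end{equation}
one for each coprime pair $(q,p)$ with $q\ge1$, $p/q\in I$ and $\mu>0$.
The number of families having a slope in a given unit interval is
bounded independently of the interval.
\end{lemma}
{\em Proof:} Use the coordinate $z=y+h\in(0,2h)$. The $j$th branch of
(\ref{Phi}) is the part of $(0,2h)$ lying in $(t_j+2d,t_{j+1})$, where
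\[
t_j:=2j(h+d)+h-d-a_2s .
\]
These intervals have length $2h$, so at most two branches occur, and
they are consecutive.

Suppose first that an orbit uses only the branch $j$. It is then an
orbit of a rotation, so $as=(2j+1)d+2lh+2hp/q$ with $l\in\Z$ and
coprime $0\le p<q$. Its $q$ equally spaced points must avoid an arc of
length $|t_j+2d|$. Such orbits fill a set of measure
$(2h-q|t_j+2d|)_+$. Substituting for $s$ in $t_j$, we obtain
(\ref{family}) with $r=0$ and $I=[0,1)$.

Suppose next that the orbit uses the branches $j-1$ and $j$. Put
$\gamma:=as-(2j+1)d-2lh$ with $l\in\Z$. A lift of $\Phi_s$ to $\R$ is
given by
\[
z\mapsto z+\gamma+2d\ \mbox{ on }(0,t_j),\qquad
z\mapsto z+\gamma\ \mbox{ on }(t_j+2d,2h),
\]
and it is increasing. Number the lifted orbit increasingly, with
$z_0<0<z_1$ and $z_{m+q}=z_m+2h$. The lift sends $z_m$ to $z_{m+p}$,
where $p$ is coprime to $q$. We choose $l$ so that $0<p<q$. Let $\nu$
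be the number of orbit points in $(0,t_j)$, so that $0<\nu<q$. Summing
the displacements over one period gives
\begin{equation}\label{sum}
q\gamma+2d\nu=2hp .
\end{equation}

The spacings $g_m:=z_{m+1}-z_m$, indexed modulo $q$, satisfy
$g_{m+p}=g_m$, except that $g_p=g_0+2d$ and $g_{\nu+p}=g_\nu-2d$.
Define $r\in\{1,\dots,q-1\}$ by $rp\equiv\nu\pmod q$. Then
$g_p,g_{2p},\dots,g_{rp}$ equal $g_0+2d$, and the other spacings equal
$g_0$. Hence $qg_0=\sigma_r$, and in particular $r<h/d$. Put
\[
e:=\lfloor rp/q\rfloor,\qquad
e':=\#\{1\le m<r:\ \{mp/q\}<\{rp/q\}\},
\]
where the inner braces denote fractional parts. We have $\nu=rp-eq$, so
(\ref{sum}) reads $\gamma=2de+\sigma_rp/q$. We also have
$z_\nu=z_1+(\nu-1)g_0+2de'$.

The orbit uses the branches as prescribed precisely when
\[
0<z_1<g_0\qquad\mbox{and}\qquad z_\nu<t_j<z_\nu+g_0 .
\]
Conversely, any $z_1$ satisfying these inequalities gives such an
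orbit. Indeed, with the above spacings the difference between $z_{m+p}$
and the image of $z_m$ is independent of $m$, and it vanishes by
(\ref{sum}). The admissible $z_1$ form an interval, and $q$ times its
length is
\[
\mu=\left(\sigma_r-|q(t_j-2de')-(rp-eq)\sigma_r|\right)_+ .
\]

Since $q>r$, the fraction $p/q$ lies in an open interval $I$ between
consecutive Farey fractions of order $r$. On such an interval $e$ and
$e'$ are constant. For fixed $(j,l,r,I)$, the expression inside the
modulus is therefore a linear form in $(q,p)$. The coefficient of $p$
in it is $-\sigma_r(r+a_2/a)$, which proves (\ref{family}).

In both cases the slope determines $j$, and then $l$, up to $\OO(1)$.
There are finitely many pairs $(r,I)$, and the last assertion
follows. \QED
\vspace{3mm}

The slopes of one family lie in an interval of length $2h/a$. Since
$a_2>0$, a family has $\OO(1)$ channels of each period. Hence, uniformly
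in $q$ and in $M\ge0$,
\begin{equation}\label{weights}
\sum_{{\rm period}\ q,\ |s|\ge M}\mu\av s^{-3/2}\le C(1+M)^{-1/2}.
\end{equation}
The sum (\ref{Theta}) runs over the channels whose period divides $n$,
so $|\Theta(n)|\le Cn$.

Fix $0<\varepsilon\le1/200$; from now on constants may depend on it.
Put
\[
M:=K^\varepsilon,\qquad \rho:=1-M^{-1},\qquad
(1-z)^{-1/2}=\sum_{n\ge0}b_nz^n .
\]
The $b_n$ are positive and decreasing, and $b_n\le n^{-1/2}$ for
$n\ge1$. We shall use van der Corput's estimate in the following form
\cite[Thm.~5.13]{Ti}. Let $j\ge2$, and let $f$ be real and smooth with
$c\eta\le|f^{(j)}|\le C\eta$ on an interval of length $Y\ge1$. Then the
sum over the integers in that interval satisfies
\begin{equation}\label{vdc}
\sum_ne^{if(n)}=\OO\left(Y\eta^{1/(2^j-2)}
+Y^{1-4/2^j}\eta^{-1/(2^j-2)}\right).
\end{equation}

\begin{lemma}\label{long}
There is $\kappa=\kappa(\varepsilon)>0$ with the following property.
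Take a family whose slopes satisfy $|s|\le M$, and let $s_1$ be one of
them. If $m\ge1$ is an integer, $X\ge M^{1/4}$, $mX\le M^2$ and
$\omega\in\R$, then the sum over the channels of this family with
$X<q\le2X$ obeys
\[
\Bigl|\sum\mu\av s^{-3/2}b_{mq}\rho^{mq}e^{i(mqaK\av s+\omega q)}\Bigr|
\le C\av{s_1}^{-3/2}(mX)^{-1/2}\rho^{mX}X^{1-\kappa}.
\]
\end{lemma}
{\em Proof:} The pairs $(q,p)$ lie in the convex region $X<q\le2X$,
$p/q\in I$, $\mu>0$. There $|p-\beta q|\le C$, so the region contains
$\OO(X)$ integer points. By Dirichlet's theorem there are coprime
$q_1,p_1$ with $1\le q_1\le X^{1/2}$ and $|p_1-\beta q_1|\le X^{-1/2}$.
Complete $(q_1,p_1)$ to a basis of $\Z^2$ and write
$(q,p)=n(q_1,p_1)+l(q_2,p_2)$. In our region
\[
|l|=|qp_1-pq_1|\le CX^{1/2},\qquad \gcd(q,p)=\gcd(n,l).
\]
The line $l=0$ contributes nothing, because $q>q_1$. On each other line
we remove the coprimality condition by M\"obius inversion. This leaves,
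for each positive divisor $\delta$ of $l$, a sum over
$n\in\delta\Z$. We divide it into blocks of $Y:=\lceil X^{0.4}\rceil$
consecutive terms and one shorter remainder. If a full block exists,
then
\begin{equation}\label{ratio}
X^{-1}\le\delta q_1/X\le2X^{-0.4}.
\end{equation}

By (\ref{family}), $qa\av s$ is the length of the vector
${\bf x}:=(qa,\,q\alpha+p\sigma_r)$. Along a block, ${\bf x}$ advances
in steps ${\bf u}:=\delta(q_1a,\,q_1\alpha+p_1\sigma_r)$, and
$|{\bf x}\wedge{\bf u}|=a\sigma_r\delta|l|$. For $j\ge2$,
\[
\frac{d^j}{d\tau^j}\,|{\bf x}+\tau{\bf u}|\,\Big|_{\tau=0}
=\frac{|{\bf x}\wedge{\bf u}|^2\,|{\bf u}|^{j-2}}{|{\bf x}|^{j+1}}
\,\pi_j(\cos\vartheta),
\]
where $\vartheta$ is the angle between ${\bf x}$ and ${\bf u}$, and
$\pi_j$ is a polynomial with $\pi_j(1)=(-1)^jj!/2$. The slopes of the
two vectors differ by $\sigma_r|l|/(aqq_1)$, so
$\vartheta=\OO(X^{-1/2})$. Moreover, $|{\bf x}|\asymp X\av{s_1}$ and
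$|{\bf u}|\asymp\delta q_1\av{s_1}$. For bounded $j\ge2$, the $j$th
derivative of the phase on a block is thus comparable in modulus to
\[
\eta_j:=\frac{mK\delta^2l^2}{X^3\av{s_1}^3}
\Bigl(\frac{\delta q_1}X\Bigr)^{j-2}.
\]

Our assumptions give $1\le cKM^{-9}\le\eta_2\le K^2$. Let $j$ be the
first index with $\eta_j\le X^{-0.1}$. Then $j\ge3$. By (\ref{ratio})
we have $\eta_j\ge X^{-1.1}$, and $j$ is bounded in terms of
$\varepsilon$ because $X\ge K^{\varepsilon/4}$. Now (\ref{vdc}) bounds
the exponential sum over a block by
\[
CY\left(X^{-0.1/(2^j-2)}+X^{-1.6/2^j+1.1/(2^j-2)}\right).
\]
Both exponents are negative for $j\ge3$. This is therefore at most
$CYX^{-2\kappa}$, with some $\kappa=\kappa(\varepsilon)\in(0,0.05)$.

If a line has $N_l$ integer points in the region, the exponential sum
over any subinterval of one of its progressions is consequently
$\OO(N_lX^{-2\kappa}+Y)$. Along the line, $\mu$ is a tent function,
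while $s$ and $b_{mq}\rho^{mq}$ are monotone. The supremum and the
variation of the amplitude are thus
$\OO(\av{s_1}^{-3/2}(mX)^{-1/2}\rho^{mX})$, and we can sum by parts.
Each $l$ has $\OO(X^\kappa)$ divisors, and
\[
X^\kappa\sum_l\left(N_lX^{-2\kappa}+Y\right)
\le C\left(X^{1-\kappa}+X^{0.9+\kappa}\right)\le CX^{1-\kappa}.\QED
\]

\noindent
{\em (d) Proof of Theorem~\ref{main}, concluded.} Take $s_0:=d/a$, the
slope of $v$. By (\ref{Phi}) with $j=0$, every point of $(a_1d/a,h)$ is
fixed by $\Phi_{s_0}$. This interval is nonempty by (\ref{corridor}),
so there is a channel of period one with slope $s_0$. Put
$\phi_0:=aK\av{s_0}$ and consider
\[
\Xi:=\sum_{n\ge1}b_n\rho^n\cos(n\phi_0)\,\Theta(n)
=\sum_{\rm channels}\mu\av s^{-3/2}\,\Xi_q(aK\av s),
\]
where
\begin{align*}
\Xi_q(\phi)&:=\sum_{m\ge1}b_{mq}\rho^{mq}\cos(mq\phi_0)
\sin(mq\phi-\pi/4)\\
&\phantom{:}=\frac1{\sqrt2}+\frac1{2q}\sum_\pm\sum_{z^q=1}
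\im\left\{e^{-i\pi/4}\left(1-\rho ze^{i(\phi\pm\phi_0)}\right)^{-1/2}
\right\}.
\end{align*}
The function $(1-z)^{-1/2}$ maps the unit disc into the sector
$|\arg|\le\pi/4$. Every term of the last double sum is therefore
nonpositive, whatever the phases are. Hence
\[
\Xi_q(\phi)\le\frac1{\sqrt2}\quad\mbox{for all }q,\phi,\qquad
\Xi_1(\phi_0)\le\frac1{\sqrt2}-\frac{\sqrt M}{2\sqrt2}\,.
\]
By (\ref{weights}), the channels with $q\le M^{1/4}$ together
contribute at most $-c\sqrt M+CM^{1/4}$ to $\Xi$.

For the channels with $q>M^{1/4}$ we use the bound
\begin{equation}\label{abel}
\sum_{m\ge1}(mX)^{-1/2}\rho^{mX}\le
\frac1X\int_0^\infty x^{-1/2}e^{-x/M}dx\le\frac{C\sqrt M}X\,.
\end{equation}
The terms with $mq>M^2$ contribute $\OO(1)$ in absolute value. By
(\ref{weights}) and (\ref{abel}), the families which have a slope
$|s|>M$ contribute $\OO(\log M)$. In the other families we divide the
periods into dyadic ranges $X<q\le2X$. We write the sine and the cosine
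as exponentials, and apply Lemma~\ref{long} and (\ref{abel}). The sum
of $\av{s_1}^{-3/2}$ over the families converges, so the total is
\[
\OO\Bigl(\sqrt M\sum_XX^{-\kappa}\Bigr)=\OO(M^{1/2-\kappa/4}).
\]
Altogether, $\Xi\le-c\sqrt M$ for every sufficiently large $K$.

On the other hand, $\sum_{n\ge0}b_n\rho^n=\sqrt M$, and the terms with
$n>M^2$ contribute $\OO(1)$ to $\Xi$. There is thus an
$n\le K^{2\varepsilon}$ with $|\Theta(n)|\ge c$. For this $n$,
(\ref{NB}) and Lemma~\ref{trace} give
\[
\bigl|\,\overline{Ne^{-im_1nt}}\,\bigr|
\ge cK^{1/2}n^{-3/2}-Cn^3K^{0.45}-C\log^2\lambda
\ge cK^{1/2-3\varepsilon}.
\]
By (\ref{crit}), $\zeta(\lambda)\ge c\lambda^{1/4-3\varepsilon/2}$ for
all large $\lambda$. Since $\varepsilon$ can be taken arbitrarily
small, this proves (\ref{overlap}). \QED

\section{Conclusions}

Both proofs rest on the fact that reflection from a slit preserves the
velocity component along it. Lemma~\ref{count} is the spectral form of
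this conservation law, and it holds at every large energy, including
the transverse thresholds. It also determines the integrated density of
states with an error far below the surface term. For example, in the
three--rectangle case the number of states per cell below $\lambda$ is
\[
\frac1\pi\sum_{e=1}^3a_e\sum_{j\ge1}
\Bigl(\lambda-\frac{\pi^2j^2}{h_e^2}\Bigr)_+^{1/2}+\OO(\log^2\lambda),
\qquad (h_1,h_2,h_3):=(h,h+d,d).
\]

We used the restriction to one slit per cell to find a channel and to
describe all the channels which could cancel it. We have no such
description for several slits without alignment, but we expect the
conclusion to survive.

\begin{conjecture}
Let $\Gamma$ consist of the lattice translates of finitely many
parallel segments, and let $\R^2\setminus\Gamma$ be connected. Then
$\zeta(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{conjecture}

Two neighbouring problems are not covered by our argument. For a single
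pair of strips with periodic windows, the second quasimomentum is
missing; it was the average over $\theta$ which removed most of the
periodic rays. For layers coupled by doubly periodic windows, the tips
become curves and property (ii) fails.

\end{document}
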